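# A computer-free proof that the covering radius of RM(3,7) is 20

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao, Kan, Li and Wang proved that the Reed–Muller code RM(3,7) has covering radius 20. Their proof and the later proof of Gillot and Langevin both use a classification of cosets and a computer search. We give a short proof by linear algebra that uses neither.

## 1. Introduction

The code $\mathrm{RM}(r,n)$ consists of the Boolean functions of degree at most $r$ on $\mathbb F_2^n$. Its covering radius $\rho(r,n)$ is the largest Hamming distance from a Boolean function to the code.

**Theorem.** $\rho(3,7)=20$.

**Previous results.** Hou [5] proved $20\le\rho(3,7)\le23$. Wang, Tan and Prabowo [9] showed that the largest distance among functions of degree at most 4 is 20. Dougherty, Mauldin and Tiefenbruck [2] developed machine-checkable certificates for distances of that kind. See [3] for further partial results. We know of two proofs of the full theorem.

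- Gao, Kan, Li and Wang [3] proved it first. They use the classification of $\mathrm{RM}(6,6)/\mathrm{RM}(3,6)$ to divide all functions into 66 types. Computed tables exclude 62 types, and the remaining four are settled by reductions and computer searches. The last search involves about $1.4\cdot10^{11}$ operations on Boolean functions.
- Gillot and Langevin [4] compute representatives of all 3486 affine classes in $\mathrm{RM}(7,7)/\mathrm{RM}(3,7)$. A randomized search then finds a word of weight at most 20 in each.

**What is new.** We prove both bounds by hand, with no classification of cosets, no tables and no computer. To our knowledge this is the first such proof. It uses none of the results above. Its only inputs are the following textbook facts (see [6, Chapters 13 and 15] for the first two).

1. $\mathrm{RM}(r,n)$ has minimum distance $2^{n-r}$ and dual $\mathrm{RM}(n-r-1,n)$.
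2. An alternating form is an orthogonal sum of hyperbolic planes and its radical.
3. Let $M$ be an alternating $7\times7$ matrix over a field of characteristic 2, and let $\pi$ be its vector of principal $6\times6$ Pfaffians. Then $M\pi=0$, and $\pi\ne0$ exactly when $M$ has rank 6.

**The idea.** Cut $\mathbb F_2^7$ into four parallel 5-dimensional flats. Modulo cubics, every function is the sum of a small set $X$ and a quadratic function on one flat. That quadratic can be taken to have weight at most 12, and it can be translated freely. In the critical case $|X|=13$. If a translate covers three points of $X$, the weight is at most $13+12-6=19$. We show that this can always be arranged, after modifying $X$ if necessary.

Describing cosets of $\mathrm{RM}(n-3,n)$ by second moments, as we do on each flat, is a classical idea; see [7, 8]. Our two averaging arguments use the standard relation between Walsh coefficients and derivatives [1].

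## 2. Notation

Let $V=\mathbb F_2^7$. We identify sets with their indicator functions and write $\oplus$ for their sum. Write $S\equiv S'$ if $S\oplus S'\in\mathrm{RM}(3,7)$, and put
$$w(S)=\min\{|S'|:S'\equiv S\}.$$
Then $w(S)$ has the same parity as $|S|$. A set is *even* or *odd* according to its size. A *plane* is a 2-dimensional linear subspace. A *$k$-flat* is a coset of a $k$-dimensional subspace, called its *direction*. "Quadratic" and "cubic" mean of degree at most 2 and at most 3.

### Bivectors

We regard a bivector $A\in\Lambda^2V$ as an alternating form on $V^*$. Its *length* $\ell(A)$ is half its rank. Equivalently, it is the least number of terms $u\wedge v$ with sum $A$. The bivector of a plane $\langle u,v\rangle$ is $u\wedge v$. We use two consequences of fact 2.

**(B1)** The sum of the bivectors of two planes has length 0 if the planes are equal, length 2 if they are *skew* (meet only in 0), and length 1 otherwise.

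**(B2)** Write $A\bmod m$ for the image of $A$ in $\Lambda^2(V/\langle m\rangle)$. It vanishes exactly when $A\in m\wedge V$. If $m=A(b,\cdot)\ne0$ for some $b\in V^*$, then $\ell(A\bmod m)=\ell(A)-1$.

Let $\sigma(Y)=\sum_{y\in Y}y$. Call $Y$ *null* if it is even and $\sigma(Y)=0$. A null set has a bivector
$$B(Y)(a,b)=\sum_{y\in Y}a(y)b(y)\qquad(a,b\in V^*).$$
The map $B$ is additive and invariant under translation. If $Y$ lies in a flat with direction $D$, then $B(Y)\in\Lambda^2D$. A 2-flat is null, and its bivector is that of its direction.

### Quarters

Let $U\subset V$ be a 5-dimensional subspace. Its cosets $Q_0,\dots,Q_3$ are the *quarters*. Choosing a complement of $U$ identifies each quarter with $U$. The following functions lie in $\mathrm{RM}(3,7)$:

- the same cubic on all four quarters;
- the same quadratic on two quarters, and zero elsewhere;
- an affine function on one quarter, and zero elsewhere.

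A quadratic $q$ on $U$ has the alternating *polar form*
$$\beta(u,v)=q(u+v)+q(u)+q(v)+q(0),$$
which determines $q$ up to an affine function. Write $[\beta]$ for any quadratic with polar form $\beta$, placed on any one quarter and extended by zero. By the list above, all these representatives are equivalent, and $[\beta]\oplus[\gamma]\equiv[\beta+\gamma]$. Every translate of a representative is again a representative.

A 3-flat with direction $F\subset U$ represents $[\gamma_F]$, where $\gamma_F$ is the alternating form of rank 2 with radical $F$.

## 3. Four lemmas

Fix $S\subset V$ and $U$, and put $S_i=S\cap Q_i$. We choose a smallest set $K_i\subset Q_i$ with the same parity and sum as $S_i$.

- If $S_i$ is odd, put $k_i=1$, $m_i=0$ and $K_i=\{\sigma(S_i)\}$.
- If $S_i$ is even, put $k_i=2$, $m_i=\sigma(S_i)\in U$ and $K_i=\{p\}\oplus\{p+m_i\}$, for any $p\in Q_i$.

Let $A_i=B(S_i\oplus K_i)\in\Lambda^2U$. For $A\in\Lambda^2U$ define
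$$\ell_i=\ell_i(A)=\ell\big((A+A_i)\bmod m_i\big)\in\{0,1,2\}.$$
Moving $p$ by $v\in U$ changes $A_i$ by $m_i\wedge v$, so $\ell_i$ does not depend on $p$.

**Lemma 1.** *For every $A\in\Lambda^2U$ there are an alternating form $\beta$ on $U$ and sets $X_i\subset Q_i$, with union $X$, such that*
$$S\equiv X\oplus[\beta],\qquad |X_i|\le k_i+2\ell_i .$$
*For a suitable choice of $p$, the set $X_i$ is the sum of $K_i$ and $\ell_i$ two-dimensional flats whose bivectors add up to $A+A_i$.*

*Proof.* By (B2), applied in $U$, we can move $p$ so that $A+A_i$ is a sum of $\ell_i$ bivectors of planes in $U$. Start from $K_i$ and add one 2-flat in $Q_i$ with each of these directions. Place each flat through a point of the current set, so that the size grows by at most 2. If $K_i$ is empty, the first flat is placed anywhere and costs $4=k_i+2$. This gives $X_i$.

Each $S_i\oplus X_i$ is null and has bivector $A$. View these four sets as functions on $U$. They lie in $\mathrm{RM}(1,5)^\perp=\mathrm{RM}(3,5)$, and their pairwise sums lie in $\mathrm{RM}(2,5)^\perp=\mathrm{RM}(2,5)$. Adding the first of them to all four quarters therefore leaves a quadratic on each quarter. Hence $S\oplus X\equiv[\beta]$ for some $\beta$. ∎

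Write $D_i$ for the span of the differences of points of $X_i$. Two cases of the construction will be used below.

- If $S_i$ is null and $\ell_i=0$, then $X_i=\emptyset$.
- If $m_i\ne0$ and $\ell_i=1$, then $X_i$ consists of four points with sum $m_i$. The space $D_i$ has dimension 3, and $D_i/\langle m_i\rangle$ is the plane with bivector $(A+A_i)\bmod m_i$.

In general, four points with sum $m\neq0$ are affinely independent. Their six differences are all the vectors of a 3-dimensional space except $0$ and $m$.

**Lemma 2.** *In Lemma 1, if $m_i\ne0$ and $\ell_i=2$, then $w(S)\le10+\sum_{j\ne i}|X_j|$.*

*Proof.* Represent $[\beta]$ by a quadratic $q$ on $Q_i$, and view $h=X_i\oplus q$ as a function on $U$. It suffices to find an affine function within distance 10 of $h$.

Put $m=m_i$. Since $\ell_i=2$, there is a basis $u_1,\dots,u_5$ of $U$ with $u_5=m$ such that the two flats used in $X_i$ have directions $\langle u_1,u_2\rangle$ and $\langle u_3,u_4\rangle$. In these coordinates,
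$$h(x)+h(x+m)=x_1x_2+x_3x_4+(\text{an affine function of }x_1,\dots,x_4).\tag{1}$$
Quadratics on $U$ are null, so $h$ is even with sum $m$. Hence every linear form $a$ on $U$ satisfies
$$|h\oplus a|=|h|+|a|-2|h\cap a|\equiv|h|+2a(m)\pmod 4 .$$
Adding $x_5$ to $h$ if necessary, we may assume $|h|\equiv2\pmod4$. The 16 numbers $\hat h(a)=32-2|h\oplus a|$ with $a(m)=0$ are then all congruent to 4 modulo 8. By (1), their mean square is
$$32+\sum_{x\in U}(-1)^{h(x)+h(x+m)}=32\pm8>16 .$$
So $|\hat h(a)|\ge12$ for some $a$, and $h$ is within distance 10 of $a$ or of $a+1$. ∎

**Lemma 3.** *Let $S\equiv X\oplus[\beta]$, where $X$ is any set, and let $X_i=X\cap Q_i$.*

*(a) We have $w(S)\le\max(16,|X|+8)$.*

*(b) Suppose $X\neq\emptyset$ and $w(S)>|X|+6$. Then $\beta$ has rank 4, with radical $\langle z\rangle$ say, and for every $i$:*

- *$\beta$ vanishes on $D_i$, so $\dim D_i\le3$;*
- *if $|X_i|\ge3$, no two points of $X_i$ differ by $z$;*
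- *if $X_i$ consists of four points with sum $m\ne0$, then $z=m$.*

*Proof.* If $\beta$ has rank at most 2, then $[\beta]$ is represented by $\emptyset$ or by a 3-flat through any chosen point. This gives $w(S)\le|X|+6$ if $X\neq\emptyset$, and $w(S)\le8$ otherwise. So assume $\beta$ has rank 4, with radical $\langle z\rangle$.

Call a plane $P\subset U$ *good* if $\beta|_P\ne0$ or $z\in P$. We claim that any three points in a coset of a good plane lie in a 12-point representative of $[\beta]$. Choose a basis in which $\beta$ is the polar form of $x_1x_2+x_3x_4$ and $P$ is $\langle u_1,u_2\rangle$ or $\langle u_1,u_5\rangle$. This quadratic has weight 12, and it equals 1 on at least three points of $u_3+u_4+P$. A suitable translate proves the claim.

(a) If $|X|\le4$, then $w(S)\le4+12$. Otherwise two points of $X$ share a quarter, and so lie in a coset of a plane $P\subset U$ containing $z$. Then $w(S)\le|X|+12-4$.

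(b) No three points of $X$ lie in a coset of a good plane, since that would give $w(S)\le|X|+12-6$. Hence $\beta$ vanishes on each $D_i$, and $z$ is not a difference in any $X_i$ with at least three points. A subspace on which $\beta$ vanishes has dimension at most 3, and contains $z$ if its dimension is 3. For four points with sum $m\neq0$, the only nonzero vector of $D_i$ that is not a difference is $m$, so $z=m$. ∎

**Lemma 4.** *For any $A_1,A_2,A_3\in\Lambda^2U$ there is $A\in\Lambda^2U$ with $\sum_{i=1}^3\ell(A+A_i)\le3$.*

*Proof.* We may assume $A_3=0$. Then $A=0$ works unless $\ell(A_1)=\ell(A_2)=2$. In that case $A_i\in\Lambda^2W_i$ for hyperplanes $W_1,W_2$ of $U$. Choose a 3-dimensional subspace $Z\subset W_1\cap W_2$. For $i=1,2$ write
$$A_i=C_i+y_i\wedge v_i,\qquad C_i\in\Lambda^2Z,\quad y_i\in Z,\quad v_i\in W_i .$$
Elements of $\Lambda^2Z$ have length at most 1, so $y_i\ne0$. Each of the four bivectors $A\in C_i+y_i\wedge Z$ satisfies $\ell(A+A_i)\le1$, and is therefore nonzero. Since $\Lambda^2Z$ has only seven nonzero elements, some $A$ occurs for both $i=1$ and $i=2$. It also satisfies $\ell(A)\le1$. ∎

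## 4. The main case

**Proposition 5.** *Suppose $S$ is odd, and some affine hyperplane $H$ meets $S$ in an even set with sum $s\ne0$. Then $w(S)\le19$.*

*Proof.* Suppose instead that $w(S)\ge21$.

**Step 1: choosing the quarters.** The set $Y=S\setminus H$ is odd, so $\sigma(Y)\notin H$. Translate so that $\sigma(Y)=0$. Then $H=\{a=1\}$ for a linear form $a$, and $a(s)=0$. For a linear form $b$ with $b(s)=1$, take
$$Q_0=\{a=0,\ b=1\},\qquad Q_1=U=\{a=b=0\},\qquad Q_2\cup Q_3=H .$$
Since $b(\sigma(Y))=0$ and $b(s)=1$, the set $S_0$ is even and $S_1,S_2,S_3$ are odd. With $C=B(Y\oplus\{0\})$, we have
$$m:=\sigma(S_0)=\sum_{y\in Y}b(y)\,y=C(b,\cdot).$$

If $C=0$, then $K_0=\emptyset$, $K_1=\{0\}$ and $A_0+A_1=C=0$. Lemma 1 with $A=A_0$ gives $|X|\le0+1+5+5$, and Lemma 3(a) gives $w(S)\le19$. So $C\ne0$. The forms $b$ with $b(s)=1$ span $V^*$, so we can fix one for which $m\ne0$.

**Step 2: reduction to thirteen points.** Call $A$ *admissible* if $\ell_1+\ell_2+\ell_3\le3$. Admissible bivectors exist by Lemma 4. We claim that
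$$\text{every admissible }A\text{ has }\ell_0=\ell_1=\ell_2=\ell_3=1.\tag{2}$$

Lemma 1 gives $|X_1|+|X_2|+|X_3|\le9$. Lemma 2 then rules out $\ell_0=2$, so $|X|\le13$. On the other hand, Lemma 3(a) forces $|X|\ge13$. Hence $\ell_0=1$ and $\ell_1+\ell_2+\ell_3=3$, and Lemma 3(b) applies. For $i\ge1$, the point $\sigma(S_i)=\sigma(X_i)$ lies in the affine span of $X_i$, so $A+A_i=B(X_i\oplus K_i)\in\Lambda^2D_i$. Since $\dim D_i\le3$, we get $\ell_i\le1$. This proves (2).

Now fix an admissible $A$, with its $X$ and $\beta$. The sets $X_0,\dots,X_3$ have sizes $4,3,3,3$. Put $F=D_0$, a 3-dimensional space containing $m$. For $i=1,2,3$ put $P_i=D_i$, the plane with bivector $A+A_i$. By Lemma 3(b),
$$\beta\text{ has radical }\langle m\rangle,\qquad \beta|_F=0,\qquad \beta|_{P_i}=0,\qquad m\notin P_i.\tag{3}$$

**Step 3: four properties of this configuration.**

*(i) The planes $P_1,P_2,P_3$ are pairwise skew.*

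Suppose, say, that $P_1\cap P_2\ne0$. Then $\ell(A_1+A_2)\le1$ by (B1). So $A_1$ is admissible with $\ell_1(A_1)=0$, contrary to (2).

*(ii) Each $P_i$ contains a nonzero vector of $F$.*

Replace $X_0$ by the other four points of the 3-flat it spans. This keeps $|X|=13$ and replaces $\beta$ by $\beta+\gamma_F$. By Lemma 3(b), the new form also vanishes on $P_i$, and hence so does $\gamma_F$. Since $\gamma_F$ is nondegenerate on $U/F$, this forces $P_i\cap F\ne0$.

*(iii) There is a plane $E=\{0,e_1,e_2,e_3\}$ with $e_i\in P_i$, and exactly one $e_i$ lies in $F$.*

As $\dim U=5$, the 4-dimensional space $P_1+P_2$ contains a nonzero vector $e_3=e_1+e_2$ of $P_3$. By (i), $e_1$ and $e_2$ are nonzero, so $E$ is a plane. By (B1), $A+e_1\wedge e_2$ is admissible, so (2) gives $\ell_0(A+e_1\wedge e_2)=1$. Since $m\notin E$ by (3), the images of $E$ and $F$ in $U/\langle m\rangle$ are planes. By (B1) they are neither equal nor skew, which proves (iii).

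Relabel so that $e_1\in F$.

*(iv) We have $\beta(e_1,e_2)=0$.*

Two points of $X_0$ differ by $e_1$, and for $i\ge1$ two points of $X_i$ differ by $e_i$. So each quarter $Q_i$ contains a coset $E_i$ of $E$ through two points of $X_i$. The set
$$X'=X\oplus E_0\oplus E_1\oplus E_2\oplus E_3$$
has at most 13 points.

The cosets $E_1,E_2,E_3$, together with a coset $E_0'\subset Q_0$ of $E$, form a 4-flat. A 4-flat lies in $\mathrm{RM}(3,7)$, so $X'\equiv X\oplus E_0\oplus E_0'$. Here $E_0\oplus E_0'$ is empty or is a 3-flat in $Q_0$ whose direction contains $E$. Thus $S\equiv X'\oplus[\beta+\gamma]$, where $E$ lies in the radical of $\gamma$.

Write $X_2=\{p,\ p+e_2,\ p+y\}$, so that $P_2=\langle e_2,y\rangle$ and $y\notin E$. Then
$$X'\cap Q_2=\{p+e_1,\ p+e_1+e_2,\ p+y\}.$$
Lemma 3(b) for $X'$, together with $\beta(e_2,y)=0$, gives
$$0=(\beta+\gamma)(e_2,\ y+e_1)=\beta(e_2,e_1).$$

**Step 4: the contradiction.** Let $i\in\{2,3\}$. Since $e_i\notin F$, and $\beta$ vanishes on $F$ but on no 4-dimensional subspace, the set
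$$\{v\in F:\beta(e_i,v)=0\}$$
is a plane. It contains $m$ by (3) and $e_1$ by (iv), so it equals $\{0,m,e_1,e_1+m\}$. By (ii) and (3), it contains a nonzero vector of $P_i$. That vector is not $m$, by (3), and it is not $e_1$, by (i). Therefore $e_1+m$ lies in both $P_2$ and $P_3$, contradicting (i). ∎

## 5. Functions of degree at most four

Let $S$ have degree at most 4. Equivalently, $S$ is orthogonal to all quadratics. Then
$$T(a,b,c)=\sum_{x\in S}a(x)b(x)c(x)$$
is an alternating trilinear form on $V^*$. It is unchanged when $S$ is replaced by an equivalent set, because $\mathrm{RM}(3,7)$ is self-dual. For $a\ne0$, the two *halves* $S\cap\{a=0\}$ and $S\cap\{a=1\}$ are null, and both have bivector $T_a=T(a,\cdot,\cdot)$.

**Proposition 6.** *If $S$ has degree at most 4, then $w(S)\le20$.*

*Proof.* We first show that
$$\ell(T_a)\le2\quad\text{for at least 32 forms }a\in V^*.\tag{4}$$
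Let $t=(t_1,\dots,t_7)$ be indeterminates, and let $\pi$ be the vector of principal $6\times6$ Pfaffians of the matrix $T_t$. Its entries are homogeneous cubic polynomials, possibly zero. Since $T_t\,t=0$, fact 3 over the field $\mathbb F_2(t)$ shows that $t_i\pi_j=t_j\pi_i$ for all $i,j$. Hence $\pi=R(t)\,t$ for a quadratic form $R$, possibly zero. The Boolean function $1+R$ is quadratic and nonzero, so $R$ has at least 32 zeros. At each zero $a$, the rank of $T_a$ is less than 6. This proves (4).

Choose $a\ne0$ with $r=\ell(T_a)$ minimal. By (4), $r\le2$. For $b\notin\langle a\rangle$, let $Q_0,Q_1,Q_2,Q_3$ be the sets on which $(a,b)$ equals $(0,0),(0,1),(1,0),(1,1)$, respectively.

The set $S_3$ is even with sum $m=T_a(b,\cdot)$. Any two of the $S_i$ form a half, so every $S_i$ is even with sum $m$. Modulo $m$, the bivectors $A_0+A_1$, $A_0+A_2$, $A_0+A_3$ equal $T_a$, $T_b$, $T_{a+b}$. We apply Lemma 1 with $A=A_0$. When $m\ne0$, (B2) gives
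$$(\ell_0,\ell_1,\ell_2,\ell_3)=\big(0,\ \ell(T_a)-1,\ \ell(T_b)-1,\ \ell(T_{a+b})-1\big).$$

**Case $r=0$.** Take any $b\notin\langle a\rangle$. Then $m=0$ and $X_0=X_1=\emptyset$, so $|X|\le12$. Lemma 3(a) gives $w(S)\le20$.

**Case $r=1$.** Take any $b$ with $m\ne0$. Then $T_a\bmod m=0$, so $\ell_1=0$ and $\ell_2=\ell_3$. If $\ell_3=2$, Lemma 2 gives $w(S)\le10+2+2+6=20$. Otherwise $|X|\le12$, and Lemma 3(a) applies again.

**Case $r=2$.** The radical of $T_a$ has 8 elements. By (4) we can take $b$ outside it with $\ell(T_b)\le2$. Then $m\ne0$, and the minimality of $r$ gives $\ell_1=\ell_2=1$ and $\ell_3\ge1$. If $\ell_3=2$, Lemma 2 gives $w(S)\le10+2+4+4=20$.

So let $\ell_3=1$, and suppose $w(S)>20$. Here $|X|=2+4+4+4=14$, so Lemma 3(b) shows that $\beta$ has radical $\langle m\rangle$. Thus $[\beta]$ has a representative $q$ that is invariant under translation by $m$, namely $x_1x_2+x_3x_4$ in suitable coordinates. The pair $X_0$ is also invariant under this translation.

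The three planes $D_i/\langle m\rangle$, for $i=1,2,3$, have bivectors with sum zero. By (B1) they lie in a common 3-dimensional space. So $X_1,X_2,X_3$ lie in three cosets of one 4-dimensional space containing $m$. They therefore lie in one affine hyperplane $\{c=\varepsilon\}$, where $c\ne0$ and $c(m)=0$.

The half of $X\oplus q$ outside this hyperplane is then invariant under translation by $m$. Its bivector $T_c$ therefore vanishes modulo $m$. By (B2), $\ell(T_c)\le1$, contradicting $r=2$. ∎

## 6. Proof of the theorem

### The upper bound

We show that $w(S)\le19$ for every odd $S$. Changing one point then gives $w(S)\le20$ for every even $S$.

Translate the odd set $S$ so that $\sigma(S)=0$. Then $S\cap\{a=1\}$ is even for every linear form $a$. If one of these sets has nonzero sum, Proposition 5 applies.

Otherwise $\sum_{x\in S}a(x)b(x)=0$ for all linear $a,b$. So $S\oplus\{0\}$ is orthogonal to all quadratics and has degree at most 4. By Proposition 6, it is equivalent to a set $Y$ with $|Y|\le20$. If $Y=\emptyset$, then $w(S)=1$. If not, translate $Y$ so that it contains 0. This changes $Y$ by a cubic, because $Y$ has degree at most 4. Now $S\equiv Y\oplus\{0\}$, a set of at most 19 points.

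### The lower bound

Take a basis $z,v_1,v_2,v_3,v_1',v_2',v_3'$ of $V$, and put
$$L=\langle v_1,v_2,v_3\rangle,\qquad S=L\oplus\langle z,v_1,v_1'\rangle\oplus\langle z,v_2,v_2'\rangle\oplus\langle z,v_3,v_3'\rangle .$$
As before, $\oplus$ is the sum of indicator functions, so $S$ has degree at most 4. Up to coordinates and cubic terms, this is the example quoted in [3]. Let $S'\equiv S$ and $n=|S'|$. We show that $n\ge20$.

Let $a$ be a linear form with $a(z)=1$. The hyperplane $\{a=0\}$ meets $\langle z,v_i,v_i'\rangle$ in a plane whose bivector is $v_i\wedge v_i'$ modulo $z$. So, modulo $z$,
$$T_a=v_1\wedge v_1'+v_2\wedge v_2'+v_3\wedge v_3'+N\qquad\text{with }N\in\Lambda^2L .$$
This form has matrix $\left(\begin{smallmatrix}N&I\\I&0\end{smallmatrix}\right)$, of rank 6. Each of the two halves of $S'$ determined by $a$ therefore spans a flat of dimension 6. Being even, each half has at least 8 points. Hence $n\ge16$, and
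$$\Big|\sum_{x\in S'}(-1)^{a(x)}\Big|\le n-16 .$$

Square this inequality and average over the 64 forms with $a(z)=1$. The average of $(-1)^{a(v)}$ is $1$ for $v=0$, is $-1$ for $v=z$, and is $0$ otherwise. We obtain
$$\#\{x\in S':x+z\notin S'\}\le(n-16)^2 .$$
The left side is the weight of the derivative $S'(x)+S'(x+z)$, viewed as a function on $V/\langle z\rangle\cong\mathbb F_2^6$. This derivative differs by a quadratic from that of $S$, which is the indicator of the 3-dimensional image of $L$. So it has degree exactly 3, and its weight is at least 8.

Thus $(n-16)^2\ge8$. Since $n$ is even and at least 16, we get $n\ge20$. Together with the upper bound, this proves $\rho(3,7)=20$. ∎

## References

[1] C. Carlet, *Boolean Functions for Cryptography and Coding Theory*, Cambridge University Press, 2021.

[2] R. Dougherty, R. D. Mauldin and M. Tiefenbruck, The covering radius of the Reed–Muller code RM(m−4,m) in RM(m−3,m), *IEEE Trans. Inform. Theory* 68 (2022), 560–571; arXiv:2106.13910.

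[3] J. Gao, H. Kan, Y. Li and Q. Wang, The covering radius of the third-order Reed–Muller code RM(3,7) is 20, arXiv:2206.10881 (2022).

[4] V. Gillot and P. Langevin, Classification of some cosets of the Reed–Muller code, arXiv:2208.02469 (2022).

[5] X.-D. Hou, Some results on the covering radii of Reed–Muller codes, *IEEE Trans. Inform. Theory* 39 (1993), 366–378.

[6] F. J. MacWilliams and N. J. A. Sloane, *The Theory of Error-Correcting Codes*, North-Holland, 1977.

[7] A. McLoughlin, The covering radius of the (m−3)rd order Reed–Muller codes and a lower bound on the (m−4)th order Reed–Muller codes, *SIAM J. Appl. Math.* 37 (1979), 419–422.

[8] G. Seroussi and A. Lempel, Maximum likelihood decoding of certain Reed–Muller codes, *IEEE Trans. Inform. Theory* 29 (1983), 448–450.

[9] Q. Wang, C. H. Tan and T. F. Prabowo, On the covering radius of the third order Reed–Muller code RM(3,7), *Des. Codes Cryptogr.* 86 (2018), 151–159.
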